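\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title{The longitudinal electrostatic force of an interdigitated comb drive in all regimes and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The longitudinal force of a comb drive with $\varepsilon$-periodic fingers is determined when the finger tips lie at distance $\varepsilon^\alpha$ from the opposite electrode, for every $\alpha\geq0$ and in every dimension. Gaudiello and Lenczner treated the plane case with $\alpha\geq2$. The critical exponent turns out to be $\alpha=1$, and a single cell function describes all the regimes uniformly. In the plane, the force is obtained up to an exponentially small error, lateral boundary layers included. The proofs rest on a comparison with infinitely long fingers. This comparison needs no periodicity, and its largest error over all tip distances is computed exactly.

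\medskip

\noindent 2010 AMS subject classifications: 35J05, 35B27, 35B50, 78A30
\end{abstract}

\section{Introduction}

Comb drives, which go back to \cite{Tang1,Tang2}, are standard actuators in Micro-Electro-Mechanical Systems. Two conductors, a fixed stator and a movable rotor, carry parallel fingers which slide between one another. When a voltage is applied, the rotor is drawn towards the stator. The component of the force along the fingers is called the longitudinal force, and it is the main quantity that a model has to predict.

The usual design formula regards facing surfaces as parallel-plate capacitors. Corrections for the fringe fields have been derived analytically in particular configurations \cite{JW,Hammer}, or computed numerically \cite{LCC}. The plane field near an isolated right-angled corner or slot has long been known through conformal mapping \cite{Carter,Cockcroft,Bowman}.

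A rigorous asymptotic analysis of the whole device was carried out by Gaudiello and Lenczner \cite{GL}. They consider a plane comb of length $L$ whose fingers have period $\varepsilon$ and cross-sections $\varepsilon\omega^a$ and $\varepsilon\omega^b$. The finger tips lie at distance $\varepsilon^\alpha$ from the opposite electrode. For $\alpha\geq2$ and the voltage $\varepsilon^\alpha V$, they prove by two-scale convergence that the force tends to $-\frac{\epsilon_0}{2}V^2L(\meas(\omega^a)+\meas(\omega^b))$, where $\epsilon_0$ is the vacuum permittivity. They leave open the range $0\leq\alpha<2$, and they anticipate effects of the fringe field and of lateral boundary layers outside the range they treat. We know of no later treatment of this question.

In this paper we settle the whole range $\alpha\geq0$. The voltage which produces a force of order one is $\varepsilon^{\max\{\alpha,1\}}V$, and in the plane the limit force is
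\begin{equation}\label{intro}
-\frac{\epsilon_0}{2}V^2L\times
\begin{cases}
\meas(\omega^a)+\meas(\omega^b),&\hbox{if }\alpha>1,\\
\Phi(1),&\hbox{if }\alpha=1,\\
g_1^{-1}+g_2^{-1},&\hbox{if }0\leq\alpha<1.
\end{cases}
\end{equation}
Here $\varepsilon g_1$ and $\varepsilon g_2$ are the widths of the channels on the two sides of a finger, and $\Phi$ is given by a cell problem. Thus a parallel-plate formula gives the limit whenever $\alpha\neq1$, and the lateral boundary layers never affect it. The exponent $2$ is critical for the energy, whose two main parts have orders $\varepsilon^{-\alpha}$ and $\varepsilon^{-2}$. For the force, the competing orders are $\varepsilon^{-2\alpha}$ and $\varepsilon^{-2}$.

We go beyond \eqref{intro} in three directions. First, the limit is found in every dimension, for arbitrary Lipschitz cross-sections, with an error estimate valid for all tip distances (Theorem \ref{ThPer}). Second, in the plane the force is found to all orders in $\varepsilon$, and in closed form if $\alpha\neq1$ (Theorem \ref{ThPlane}). In particular, the rate of convergence in the theorem of \cite{GL} is exactly $\varepsilon^{\alpha-1}$. Third, both results derive from an optimal inequality which involves neither periodicity nor a small parameter (Theorem \ref{ThGen}).

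The idea behind this inequality is the following. Rellich's identity, a version of which is used in \cite[Proposition 4.1]{GL}, gives the difference between the force on the finger tips and the force on the base which they face. If the fingers are made infinitely long, the maximum principle shows that the first of these forces increases and the second decreases. The variation of each one is therefore controlled by the variation of their difference, and the latter can be computed by separation of variables. As in \cite{GL}, the fingers are cylinders with flat tips and the lateral boundary is insulating, so the field outside the device is not modelled.

Section \ref{SecGeo} describes the geometry, and Section \ref{SecPb} states the problem and the three theorems. The force is split into simpler terms in Section \ref{SecSplit}, and Section \ref{SecEst} collects the consequences of the maximum principle. Theorem \ref{ThGen} is proved in Section \ref{SecGen}, Theorem \ref{ThPer} in Section \ref{SecPer}, and Theorem \ref{ThPlane} in Section \ref{SecPlane}.

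For the homogenization of other problems in domains with comb-like boundaries, see \cite{BC,Melnyk} and the bibliography of \cite{GL}.

\section{The geometry\label{SecGeo}}

Let $m\geq1$. Points of $\R^{m}\times\R$ are written $(x,z)$, where $z$ is the longitudinal variable. The physical cases are $m=1$ and $m=2$. Let $D\subset\R^m$ be a product of bounded open intervals. Let $A$ and $B$ be nonempty open sets with Lipschitz boundary, not necessarily connected, whose closures are disjoint and contained in $D$. They are the cross-sections of the two families of fingers. Set
$$G=D\setminus(\overline A\cup\overline B).$$
Given a tip distance $d>0$ and an overlap $h>0$, set $H=h+2d$ and
$$\Omega^a=\left(D\times\oi{H,+\infty}\right)\cup\left(A\times\oi{d,+\infty}\right),$$
$$\Omega^b=\left(D\times\oi{-\infty,0}\right)\cup\left(B\times\oi{-\infty,H-d}\right),$$
$$\Omega^c=(D\times\R)\setminus\left(\overline{\Omega^a}\cup\overline{\Omega^b}\right),\qquad
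\Gamma^a=\partial\Omega^a\cap\partial\Omega^c,\qquad\Gamma^b=\partial\Omega^b\cap\partial\Omega^c.$$
The sets $\Omega^a$, $\Omega^b$, and $\Omega^c$ are the rotor, the stator, and the vacuum.

The {\it periodic comb drive} is the following particular case. Fix $L>0$, $H>2$, and two nonempty Lipschitz open sets $\omega^a$, $\omega^b$ with disjoint closures contained in $\oi{0,1}^m$. For $\varepsilon=L/N$, $N\in\mathbb N$, take
$$D=\oi{0,L}^m,\qquad A=\bigcup_{k}\varepsilon(\omega^a+k),\qquad B=\bigcup_{k}\varepsilon(\omega^b+k),\qquad h=H-2d,$$
where $k$ runs over $\{0,\dots,N-1\}^m$ and $0<d<H/2$.

The {\it plane comb drive} is the periodic one with $m=1$, $\omega^a=\oi{\zeta_1,\zeta_2}$, and $\omega^b=\oi{\zeta_3,\zeta_4}$, where $0<\zeta_1<\zeta_2<\zeta_3<\zeta_4<1$. In this case set
$$a=\zeta_2-\zeta_1,\quad b=\zeta_4-\zeta_3,\quad g_1=\zeta_3-\zeta_2,\quad g_2=1+\zeta_1-\zeta_4,\quad g=\max\{g_1,g_2\}.$$

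\begin{Remark}
The plane comb drive with $d=\varepsilon^\alpha$ is the device of \cite{GL}. In the notation of that paper, $x=x_1$, $z=x_2-l_1$, and $H=l_2-l_1$.
\end{Remark}

We write $\per(A)=\mathcal H^{m-1}(\partial A)$, so that an interval has perimeter $2$. The letter $c$ denotes positive constants which may change from line to line, and $c_m$ those which depend only on $m$.

\section{The problem\label{SecPb}}

The normalized potential is the weak solution $\phi\in H^1(\Omega^c)$ to
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\Delta\phi=0,&\hbox{in }\Omega^c,\\
\phi=1\hbox{ on }\Gamma^a,\quad\phi=0\hbox{ on }\Gamma^b,\\
\nabla\phi\cdot\nu=0,&\hbox{on }\partial D\times\oi{0,H},
\end{array}\right.
\end{equation}
where $\nu$ is the unit normal exterior to $\Omega^c$. We extend $\phi$ by $1$ in $\Omega^a$ and by $0$ in $\Omega^b$. Under the voltage $V$, the longitudinal force on the rotor is $-\frac{\epsilon_0}{2}V^2F$, where
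\begin{equation}\label{force}
F(d,h)=\int_{\Gamma^a}|\nabla\phi|^2\nu_z\,ds
=\int_A|\partial_z\phi(x,d^-)|^2dx+\int_{D\setminus\overline A}|\partial_z\phi(x,H^-)|^2dx.
\end{equation}
For the periodic comb drive we write $F_{\varepsilon,d}=F(d,H-2d)$.

Two auxiliary problems, both independent of $h$, enter the results. For an open set $O\subset D$, let $V_O=\{v\in H^1(D):v=0\hbox{ in }O\}$. The first problem is transversal. Let $\ell$ minimize the Dirichlet integral among the functions of $H^1(D)$ equal to $1$ in $A$ and to $0$ in $B$, and set
$$\CC=\int_D|\nabla\ell|^2dx.$$
Then $0\leq\ell\leq1$ and
\begin{equation}\label{orth}
\int_D\nabla\ell\cdot\nabla v\,dx=0,\qquad\forall v\in V_{A\cup B}.
\end{equation}
The second problem describes infinitely long fingers. Let $U^a$ be the function on $D\times\oi{0,+\infty}$ which satisfies, in the weak sense,
\begin{equation}\label{half}
\left\{\begin{array}{l}
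U^a=1\hbox{ in }A\times\oi{d,+\infty},\\
U^a=0\hbox{ in }B\times\oi{0,+\infty}\hbox{ and on }D\times\{0\},\\
\Delta U^a=0\hbox{ outside the closures of these sets},\\
\nabla U^a\cdot\nu=0\hbox{ on }\partial D\times\oi{0,+\infty},\\
U^a-\ell\in H^1(D\times\oi{0,+\infty}).
\end{array}\right.
\end{equation}
Existence and uniqueness follow from the Lax--Milgram theorem applied to $U^a-\min\{z/d,1\}\ell$, thanks to \eqref{orth} and to Poincar\'e's inequality in $V_B$. Set
$$P^a(d)=\int_{D\setminus\overline B}|\partial_zU^a(x,0)|^2dx.$$
Define $U^b$ and $P^b$ by exchanging $A$ and $B$, which changes $\ell$ into $1-\ell$, and set
\begin{equation}\label{Finf}
F_\infty(d)=\CC+P^a(d)+P^b(d).
\end{equation}

These definitions also make sense when $D$ is the torus $\R^m/\mathbb Z^m$, with $A=\omega^a$ and $B=\omega^b$. We mark the corresponding objects with the index $\#$, and define the {\it cell function}
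\begin{equation}\label{Phi}
\Phi(\delta)=\CC_\#+P^a_\#(\delta)+P^b_\#(\delta),\qquad\delta>0.
\end{equation}

Our first theorem contains \eqref{intro}.

\begin{Theorem}\label{ThPer}
Consider the periodic comb drive, with any $m\geq1$. For every $\alpha\geq0$,
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\varepsilon^{2\max\{\alpha,1\}}F_{\varepsilon,\varepsilon^\alpha}=L^m\times
\begin{cases}
\meas(\omega^a)+\meas(\omega^b),&\hbox{if }\alpha>1,\\
\Phi(1),&\hbox{if }\alpha=1,\\
\CC_\#,&\hbox{if }0\leq\alpha<1.
\end{cases}
\end{equation}
More precisely, there is $c=c(L,H,\omega^a,\omega^b)$ such that
\begin{equation}\label{unif}
\left|F_{\varepsilon,d}-\frac{L^m}{\varepsilon^2}\,\Phi\!\left(\frac d\varepsilon\right)\right|\leq c\left(\frac1\varepsilon+\frac1d\right),\qquad\forall\varepsilon,\quad\forall d\in\mathopen{]}0,1].
\end{equation}
The function $\Phi$ is strictly decreasing, it tends to $\CC_\#$ exponentially fast as $\delta\to+\infty$, and, as $\delta\to0$,
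\begin{equation}\label{Phismall}
\Phi(\delta)=\frac{\meas(\omega^a)+\meas(\omega^b)}{\delta^2}+\frac2\pi\,\frac{\per(\omega^a)+\per(\omega^b)}{\delta}+o\!\left(\frac1\delta\right).
\end{equation}
\end{Theorem}

In the plane the error can be made exponentially small. For $s,\delta>0$ set
\begin{equation}\label{kk}
k_{\rm N}(s,\delta)=\frac{2s}{\pi\delta^2}\arctan\frac\delta s,\qquad
k_{\rm D}(s,\delta)=k_{\rm N}(s,\delta)-\frac2{\pi s}\arctan\frac s\delta.
\end{equation}

\begin{Theorem}\label{ThPlane}
Consider the plane comb drive. Then $\CC_\#=g_1^{-1}+g_2^{-1}$, and there is a function $\Psi$, depending only on $\zeta_1,\dots,\zeta_4$ and given by \eqref{Psi}, such that for every $\varepsilon$ and every $d\in\oi{0,H/2}$
\begin{equation}\label{plane}
\left|F_{\varepsilon,d}-\frac L{\varepsilon^2}\Phi\!\left(\frac d\varepsilon\right)-\frac1\varepsilon\Psi\!\left(\frac d\varepsilon\right)\right|
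\leq\frac{\pi^2L}{4g^2\varepsilon^2}\,\sinh^{-2}\!\left(\frac{\pi(H-2d)}{2g\varepsilon}\right).
\end{equation}
As $\delta\to+\infty$, one has $\Phi(\delta)=\CC_\#+O(e^{-\pi\delta})$ and $\Psi(\delta)=-g_2^{-1}+O(e^{-\pi\delta})$. As $\delta\to0$, one has, up to errors $O(\delta^{-2}e^{-\pi\min\{a,b\}/(2\delta)})$,
\begin{equation}\label{closed}
\begin{aligned}
\Phi(\delta)&=\frac{a+b}{\delta^2}+\frac1{g_1}+\frac1{g_2}+2k_{\rm D}(g_1,\delta)+2k_{\rm D}(g_2,\delta),\\
\Psi(\delta)&=-\frac1{g_2}+k_{\rm N}(\zeta_1,\delta)+k_{\rm N}(1-\zeta_4,\delta)-2k_{\rm D}(g_2,\delta).
\end{aligned}
\end{equation}
\end{Theorem}

The term $\varepsilon^{-1}\Psi$ is the contribution of the two lateral sides. Expanding the arctangents gives the force to any order. For instance, $k_{\rm N}=\frac2{\pi\delta}+O(\delta)$ and $k_{\rm D}=\frac2{\pi\delta}-\frac1s+O(\delta)$ yield the first of the following formulas.

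\begin{Corollary}
Consider the plane comb drive. If $\alpha>1$, then
$$\varepsilon^{2\alpha}F_{\varepsilon,\varepsilon^\alpha}=L(a+b)+\frac{8L}\pi\,\varepsilon^{\alpha-1}-\left(\frac L{g_1}+\frac{L-\varepsilon}{g_2}\right)\varepsilon^{2\alpha-2}+O(\varepsilon^{3\alpha-3}).$$
If $0\leq\alpha<1$, then
$$\varepsilon^2F_{\varepsilon,\varepsilon^\alpha}=\frac L{g_1}+\frac{L-\varepsilon}{g_2}+O\left(\exp(-\varepsilon^{\alpha-1}/c)\right).$$
\end{Corollary}

Both theorems rest on the next one. Let $(e_k)_{k\geq1}$ be an orthonormal basis of $L^2(G)$ made of eigenfunctions of the Dirichlet integral on $V_{A\cup B}$, with eigenvalues $\mu_k^2$, where $0<\mu_1\leq\mu_2\leq\cdots$. Denoting by $(\cdot,\cdot)$ the scalar product of $L^2$, set
\begin{equation}\label{R}
R(h)=\frac14\sum_{k\geq1}\mu_k^2\left(\frac{(1,e_k)^2}{\sinh^2(\mu_kh/2)}-\frac{(1-2\ell,e_k)^2}{\cosh^2(\mu_kh/2)}\right).
\end{equation}
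Since $t/\sinh t$ decreases, Parseval's identity gives
\begin{equation}\label{Rbound}
R(h)\leq\frac{\mu_1^2\meas(G)}{4\sinh^2(\mu_1h/2)}\leq\frac{\meas(G)}{h^2}.
\end{equation}

\begin{Theorem}\label{ThGen}
Let $m\geq1$, and let $D$, $A$, $B$ be as in Section \ref{SecGeo}, periodic or not. Then
\begin{equation}\label{sharp}
|F(d,h)-F_\infty(d)|\leq R(h),\qquad\forall d>0,\quad\forall h>0.
\end{equation}
For every such geometry and every $h>0$, this is the best bound independent of $d$, since
\begin{equation}\label{attained}
\lim_{d\to0}\big(F(d,h)-F_\infty(d)\big)=R(h).
\end{equation}
\end{Theorem}

\section{The splitting of the force\label{SecSplit}}

In this section and in the next one, $D$ may also be the torus. Following \cite{GL}, we cut the vacuum at the heights $z=d$ and $z=d+h$.

We begin with the middle layer, where we use the variable $t=z-d\in[0,h]$. Define bounded operators on $L^2(G)$ by
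$$S(t)e_k=\frac{\sinh(\mu_kt)}{\sinh(\mu_kh)}\,e_k,\qquad Ke_k=\frac{\mu_k}{\sinh(\mu_kh)}\,e_k.$$
Then $Kq=\lim_{t\to0}t^{-1}S(t)q$, and $K$ maps $L^2(G)$ into $V_{A\cup B}$. Moreover,
\begin{equation}\label{Kpos}
q\geq0\quad\Longrightarrow\quad Kq\geq0.
\end{equation}
Indeed, if $0\leq q\in V_{A\cup B}$, then $S(\cdot)q$ is an $H^1$ harmonic function in $G\times\oi{0,h}$, with zero Neumann data on $\partial D\times\oi{0,h}$ and nonnegative Dirichlet data elsewhere. Hence it is nonnegative. The general case follows by density.

We call {\it channel function} any function $w(\cdot,t)=S(h-t)p+S(t)q$ with $p,q\in L^2(G)$. Its coefficients $w_k(t)=(w(\cdot,t),e_k)$ solve $w_k''=\mu_k^2w_k$. For two channel functions set
$$\BB(v,w)=\sum_{k\geq1}\left(v_k'w_k'-\mu_k^2v_kw_k\right).$$
Each term is independent of $t\in[0,h]$, and for $0<t<h$ the sum equals $\int_G(\partial_tv\,\partial_tw-\nabla_xv\cdot\nabla_xw)\,dx$. Evaluating the terms at $t=h/2$ gives
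\begin{equation}\label{Bww}
\BB(w,w)=\frac14\sum_{k\geq1}\mu_k^2\left(\frac{(q-p,e_k)^2}{\sinh^2(\mu_kh/2)}-\frac{(q+p,e_k)^2}{\cosh^2(\mu_kh/2)}\right).
\end{equation}
Evaluating them at $t=0$ or at $t=h$ gives, for every $f\in L^2(G)$,
\begin{equation}\label{Bends}
\begin{aligned}
\BB(S(\cdot)f,w)&=\lim_{t\to0}\int_GKf\,\partial_tw(x,t)\,dx,\\
\BB(S(h-\cdot)f,w)&=-\lim_{t\to h}\int_GKf\,\partial_tw(x,t)\,dx.
\end{aligned}
\end{equation}
Here the limits commute with the sums because $|w_k'(t)|\leq\mu_k\coth(\mu_1h)(|(p,e_k)|+|(q,e_k)|)$.

We shall use Rellich's identity in the following form. If $O\subset\R^{m+1}$ is a bounded Lipschitz domain, $v\in H^1_0(O)$, and $\Delta v\in L^2(O)$, then $\partial_\nu v\in L^2(\partial O)$ and, for every $\xi\in C^\infty(\overline O)$,
\begin{equation}\label{Rellich}
\int_{\partial O}\xi|\partial_\nu v|^2\nu_z\,ds=\int_O\left(2\partial_zv\,\nabla v\cdot\nabla\xi-|\nabla v|^2\partial_z\xi+2\xi\,\partial_zv\,\Delta v\right)dx\,dz.
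\end{equation}
See \cite[Chapter 5]{Necas} or \cite[Theorem 4.24]{McLean} for the regularity, and \cite[Appendix A]{MS} for the density result which extends the identity from smooth functions.

\begin{Proposition}\label{PropSplit}
Let $u=\phi$ or $u=U^a$. Then $w(x,t)=u(x,d+t)-\ell(x)$ is a channel function. Set
$$T(u)=\int_A|\partial_zu(x,d^-)|^2dx,\quad P(u)=\int_{D\setminus\overline B}|\partial_zu(x,0^+)|^2dx,\quad E(u)=\BB(w,w).$$
Then
\begin{equation}\label{balance}
T(u)=\CC+P(u)-E(u),
\end{equation}
and $E(U^a)=0$.
\end{Proposition}

\begin{proof}
Set $J(z)=\int_D(|\nabla_xu|^2-|\partial_zu|^2)\,dx$. We first compute $J$ in the two lower layers.

Let $(f_k)$ be an orthonormal basis of $L^2(D\setminus\overline B)$ made of eigenfunctions of the Dirichlet integral on $V_B$, with eigenvalues $\lambda_k^2$, where $0<\lambda_1\leq\lambda_2\leq\cdots$. Test functions $\theta(z)f_k(x)$ show that $u_k=(u(\cdot,z),f_k)$ solves $u_k''=\lambda_k^2u_k$ in $\oi{0,d}$. Since $u_k(0)=0$,
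\begin{equation}\label{lower}
-J(z)=P(u)=\sum_{k\geq1}\frac{\lambda_k^2\,u_k(d)^2}{\sinh^2(\lambda_kd)},\qquad0<z<d.
\end{equation}
In the same way, test functions $\theta(z)e_k(x)$ and \eqref{orth} show that $w$ is a channel function and that
\begin{equation}\label{middle}
J(z)=\CC-E(u),\qquad d<z<d+h.
\end{equation}
If $u=U^a$, then $w_k$ solves its equation on the whole half-line and is square integrable. Thus $w_k(t)=w_k(0)e^{-\mu_kt}$, and $E(U^a)=0$.

It remains to prove that the jump of $J$ at $z=d$ is $T(u)$. Set $Q=D\times\oi{0,d+h}$ and
$$M(\xi)=\int_Q\left(2\partial_zu\,\nabla u\cdot\nabla\xi-|\nabla u|^2\partial_z\xi\right)dx\,dz.$$
Choose $\theta\in C_0^\infty(\oi{0,d+h})$ equal to $1$ near $d$, and $\chi\in C^\infty_0(D\setminus\overline B)$ equal to $1$ near $\overline A$. By \eqref{lower} and \eqref{middle},
$$M(\theta)=-\int_0^{d+h}\theta'J\,dz=\CC+P(u)-E(u).$$
Let $\xi=(1-\chi)\theta$. For small $|s|$, the function $u(x,z+s\xi(x,z))$ agrees with $u$ in the fingers and on both bases of $Q$. Its Dirichlet integral on $Q$ is therefore minimal at $s=0$. A change of variables shows that the derivative of this integral at $s=0$ is $M(\xi)$. Hence $M((1-\chi)\theta)=0$.

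Finally, choose $\eta\in C_0^\infty((D\setminus\overline B)\times\oi{0,d+h})$ equal to $1$ near the support of $\chi\theta$. Apply \eqref{Rellich} in the Lipschitz domain $O=Q\setminus(\overline A\times[d,d+h])$, with $v=\eta(1-u)$ and $\xi=\chi\theta$. Since $\xi\Delta v=0$, and $\nu_z=0$ on the sides of the fingers, one obtains $M(\chi\theta)=T(u)$. Thus $M(\theta)=T(u)$.
\end{proof}

The function $\check\phi(x,z)=1-\phi(x,H-z)$ is the potential of the comb drive in which $A$ and $B$ are exchanged. Its channel function is $-w(x,h-t)$, so $E(\check\phi)=E(\phi)$. Since \eqref{force} reads $F=T(\phi)+P(\check\phi)$, formulas \eqref{Finf} and \eqref{balance} give
\begin{equation}\label{diff}
F(d,h)-F_\infty(d)=\big(P(\phi)-P^a(d)\big)+\big(P(\check\phi)-P^b(d)\big)-E(\phi).
\end{equation}

\section{{\it A priori} estimates\label{SecEst}}

For local estimates, the potentials are extended to all $x\in\R^m$ by even reflections in the faces of $D$, or by periodicity. The lateral boundary then disappears, and no reflected copy of $A$ or of $B$ is closer to a point of $D$ than the original set. The extended potentials are continuous, since the vacuum is a Lipschitz domain.

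Two elementary facts will be used repeatedly. First, a nonnegative continuous function which is harmonic where it is positive is subharmonic. Second, let $v$ be continuous on the closed half-ball $\{|x-x_0|^2+z^2\leq r^2,\ z\geq0\}$, subharmonic inside, nonnegative, and zero for $z=0$. Comparison with the harmonic measure of the hemisphere gives
\begin{equation}\label{halfball}
v(x_0,z)\leq c_m\frac zr\sup v,\qquad0\leq z\leq r.
\end{equation}

\begin{Proposition}\label{PropMax}
One has $0\leq\phi\leq1$, $\partial_z\phi\geq0$, and
\begin{equation}\label{order}
0\leq U^a\leq\min\{\phi,z/d\},\qquad\hbox{in }D\times\oi{0,+\infty}.
\end{equation}
Moreover, $P^a$ is strictly decreasing and
\begin{equation}\label{Plarge}
P^a(d)\leq\frac{\lambda_1^2\meas(D)}{\sinh^2(\lambda_1d)}.
\end{equation}
\end{Proposition}

\begin{proof}
The weak maximum principle gives $0\leq\phi\leq1$. For $s>0$ let $\phi^s(x,z)=\phi(x,z+s)$. The function $(\phi-\phi^s)^+$ vanishes where $\phi=0$ and where $\phi^s=1$. These two sets contain the stator, the rotor, and their downward translates by $s$. Thus $(\phi-\phi^s)^+$ is a test function for the problems solved by both $\phi$ and $\phi^s$. Subtracting the two equations shows that it is zero, so $\partial_z\phi\geq0$.

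For $z>d$ the function $|U^a-\ell|$ is subharmonic and square integrable. By the mean value inequality, $U^a(\cdot,z)\to\ell$ uniformly as $z\to+\infty$. The maximum principle therefore applies to \eqref{half} and gives $0\leq U^a\leq1$. Then $(U^a-\phi)^+$ is a test function for both \eqref{pb} and \eqref{half}, so it is zero. Likewise $(U^a-z/d)^+=0$. Estimate \eqref{Plarge} follows from \eqref{lower}.

Let $d<d'$, and let $U$ and $U'$ be the corresponding solutions to \eqref{half}. The maximum principle gives $U\geq U'$, whence $\partial_zU(x,0)\geq\partial_zU'(x,0)\geq0$. On $A\times\{d\}$ one has $U-U'\geq1-d/d'>0$. By Hopf's lemma, $\partial_zU(x,0)>\partial_zU'(x,0)$ for $x\in A$. Hence $P^a(d)>P^a(d')$.
\end{proof}

\begin{Proposition}\label{PropSigma}
Let $\sigma_d(x)=d\,\partial_zU^a(x,0)$, which is zero in $B$. Then, for a.e. $x\in D$,
\begin{equation}\label{sigma}
0\leq\sigma_d(x)\leq1,\qquad\left|\sigma_d(x)^2-\mathbf 1_A(x)\right|\leq\frac{c_m\,d^2}{(d+\dist(x,\partial A))^2}.
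\end{equation}
\end{Proposition}

\begin{proof}
The first estimate follows from \eqref{order}. For the second one, it is then enough to obtain the bound $c_md^2/r^2$, where $r=\dist(x,\partial A)$.

If $x\notin\overline A$, then $U^a$ is subharmonic in the half-ball of radius $r$ centred at $(x,0)$, and \eqref{halfball} gives $\sigma_d(x)\leq c_md/r$.

If $x\in A$, then $v=z/d-U^a$ is harmonic in $\{|x'-x|<r\}\times\oi{0,d}$ and vanishes for $z=0$ and for $z=d$. Odd reflections extend it to a harmonic function in $\{|x'-x|<r\}\times\R$ with $|v|\leq1$. Hence $|\partial_z^2v(x,z)|\leq c_m/r^2$ for all $z$. By Rolle's theorem, $\partial_zv(x,\cdot)$ has a zero in $\oi{0,d}$. Consequently $1-\sigma_d(x)=d\,\partial_zv(x,0)\leq c_md^2/r^2$.
\end{proof}

\section{The general case\label{SecGen}}

In this section we prove Theorem \ref{ThGen}. The sets $D$, $A$, $B$ and the overlap $h$ are fixed.

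\subsection{A two-sided estimate}

\begin{Proposition}\label{PropTwo}
For every $d>0$, one has $|F(d,h)-F_\infty(d)|\leq E(\phi)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{PropMax}, $0\leq U^a\leq\phi\leq1$. Both potentials equal $0$ on $D\times\{0\}$ and $1$ on $A\times\{d\}$. Therefore
$$0\leq\partial_zU^a(\cdot,0^+)\leq\partial_z\phi(\cdot,0^+)\hbox{ in }D\setminus\overline B,\qquad
0\leq\partial_z\phi(\cdot,d^-)\leq\partial_zU^a(\cdot,d^-)\hbox{ in }A.$$
Thus $P^a(d)\leq P(\phi)$ and $T(\phi)\leq T(U^a)$. By Proposition \ref{PropSplit}, the second inequality means $P(\phi)-E(\phi)\leq P^a(d)$. Hence
$$0\leq P(\phi)-P^a(d)\leq E(\phi).$$
Exchanging $A$ and $B$ gives $0\leq P(\check\phi)-P^b(d)\leq E(\phi)$. The claim follows from \eqref{diff}.
\end{proof}

\subsection{Convergence results}

Define two channel functions by
$$w^0(\cdot,t)=-S(h-t)\ell+S(t)(1-\ell),\qquad v^0(\cdot,t)=-\sum_{k\geq1}(\ell,e_k)e^{-\mu_kt}e_k.$$
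By \eqref{Bww} and by the definition of $\BB$,
\begin{equation}\label{B0}
\BB(w^0,w^0)=R(h),\qquad\BB(v^0,v^0)=0.
\end{equation}
Let $w_d$ be the channel function of $\phi$. With $p_d=\phi(\cdot,d)\geq0$ and $q_d=1-\phi(\cdot,d+h)\geq0$, both restricted to $G$, one has
\begin{equation}\label{wd}
w_d(\cdot,t)=w^0(\cdot,t)+S(h-t)p_d-S(t)q_d.
\end{equation}
For $x\in G$ set $r(x)=\min\{h,\dist(x,A\cup B)\}$.

\begin{Proposition}\label{PropConv}
As $d\to0$, the odd extensions in $z$ of $\phi$ and $U^a$ converge in $G\times\oi{-h,h}$, locally uniformly with all their derivatives, to harmonic functions $\phi^0$ and $U^0$. For $0<z<h$ one has $\phi^0=\ell+w^0$ and $U^0=\ell+v^0$. Moreover, $\partial_tw^0\geq0$ and
\begin{equation}\label{grad0}
|\partial_z\phi^0(x,z)|+|\partial_zU^0(x,z)|\leq\frac{c_m}{r(x)},\qquad x\in G,\quad|z|\leq h/2.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{halfball}, $p_d(x)\leq c_md/r(x)$ when $d\leq r(x)$. Since $0\leq p_d\leq1$, it follows that $p_d\to0$ in $L^2(G)$. The same holds for $q_d$ by symmetry, and for $U^a(\cdot,d)$ by \eqref{order}. Consequently $w_d(\cdot,t)\to w^0(\cdot,t)$ and $U^a(\cdot,d+t)-\ell\to v^0(\cdot,t)$ in $L^2(G)$, uniformly for $t\in[0,h]$.

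The odd extensions of $\phi$ and $U^a$ are harmonic in $G\times\oi{-h,h}$ and bounded by $1$. They form normal families, whose limits have just been identified. The inequality $\partial_z\phi\geq0$ passes to the limit. Finally, \eqref{grad0} is the interior gradient estimate, applied after reflection in the faces of $D$.
\end{proof}

\begin{Proposition}\label{PropER}
For every $d>0$, one has $E(\phi)\leq R(h)$.
\end{Proposition}

\begin{proof}
Let $w=w^0+w_d$. Propositions \ref{PropMax} and \ref{PropConv} give $\partial_tw\geq0$. By \eqref{B0}, \eqref{wd}, and \eqref{Bends},
$$R(h)-E(\phi)=\BB(w^0-w_d,w)=\lim_{t\to0}\int_GKq_d\,\partial_tw\,dx+\lim_{t\to h}\int_GKp_d\,\partial_tw\,dx.$$
Both integrands are nonnegative by \eqref{Kpos}.
\end{proof}

\subsection{Proof of Theorem \ref{ThGen}}

\begin{proof}
Propositions \ref{PropTwo} and \ref{PropER} give \eqref{sharp}. We turn to \eqref{attained}.

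The channel function $w^0-v^0$ vanishes at $t=0$, so it equals $S(\cdot)f$ for some $f\in L^2(G)$. In particular, $\partial_z(\phi^0-U^0)(\cdot,0)=Kf$. The integrand of $P(\phi)-P^a(d)$ is nonnegative, as we saw in the proof of Proposition \ref{PropTwo}. Restricting the integral to $G$ and using Fatou's lemma and Proposition \ref{PropConv}, we obtain
\begin{equation}\label{Fatou}
\liminf_{d\to0}\big(P(\phi)-P^a(d)\big)\geq\int_GKf\;\partial_z(\phi^0+U^0)(x,0)\,dx.
\end{equation}
Hardy's inequality \cite[Theorem 1.4.4.4]{Grisvard} states that $v/\dist(\cdot,\partial G)\in L^2(G)$ for every $v\in H^1_0(G)$. Apply it to $Kf\in V_{A\cup B}$, multiplied by a cut-off which vanishes near $\partial D$ and equals $1$ near $\overline A\cup\overline B$. It follows that $Kf/r\in L^1(G)$. By \eqref{grad0}, dominated convergence, \eqref{Bends}, and \eqref{B0}, the right-hand side of \eqref{Fatou} equals
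$$\lim_{t\to0}\int_GKf\;\partial_t(w^0+v^0)(x,t)\,dx=\BB(w^0-v^0,w^0+v^0)=R(h).$$
Exchanging $A$ and $B$ does not change $R(h)$, so also $\liminf_{d\to0}(P(\check\phi)-P^b(d))\geq R(h)$. Now \eqref{diff} and Proposition \ref{PropER} give
$$\liminf_{d\to0}\big(F(d,h)-F_\infty(d)\big)\geq R(h).$$
Together with \eqref{sharp}, this proves \eqref{attained}.
\end{proof}

Theorem \ref{ThGen} and Proposition \ref{PropSigma} also bound the error of the parallel-plate formula for an arbitrary arrangement of fingers.

\begin{Corollary}
For all $D$, $A$, $B$ as in Section \ref{SecGeo} and all $d,h>0$,
$$\left|F(d,h)-\CC-\frac{\meas(A)+\meas(B)}{d^2}\right|\leq R(h)+c_m\int_D\frac{dx}{(d+\dist(x,\partial A\cup\partial B))^2}.$$
\end{Corollary}

\section{The periodic case\label{SecPer}}

In this section we prove Theorem \ref{ThPer}.

\subsection{The edge correction}

\begin{Proposition}\label{PropEdge}
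Let $D$, $A$, and $B$ be fixed, where $D$ is a box or the torus. Then
$$\lim_{d\to0}d\left(P^a(d)-\frac{\meas(A)}{d^2}\right)=\frac2\pi\per(A).$$
\end{Proposition}

\begin{proof}
We first recall the classical field of a straight edge. Let $u_*(s,z)$ be the bounded harmonic function in $\{z>0\}\setminus\{s\leq0,\ z\geq1\}\subset\R^2$ which equals $0$ for $z=0$ and $1$ on the quadrant. This domain is the image of the upper half-plane under the Schwarz--Christoffel map
$$Z(\tau)=\frac1\pi\left(2\sqrt{1+\tau}+\log\frac{\sqrt{1+\tau}-1}{\sqrt{1+\tau}+1}\right),\qquad Z'(\tau)=\frac{\sqrt{1+\tau}}{\pi\tau},$$
and $u_*\circ Z=\pi^{-1}\arg\tau$. The line $z=0$ corresponds to $\tau>0$, and there $\sigma_*=\partial_zu_*$ equals $(1+\tau)^{-1/2}$. Hence
$$\int_{Z(\tau_0)}^{+\infty}\sigma_*^2\,ds=\int_{\tau_0}^{+\infty}\frac{d\tau}{\pi\tau\sqrt{1+\tau}}=\frac2\pi\sqrt{1+\tau_0}-Z(\tau_0).$$
Letting $\tau_0\to0$ gives
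\begin{equation}\label{twopi}
\int_\R\left(\sigma_*(s)^2-\mathbf 1_{\{s<0\}}\right)ds=\frac2\pi.
\end{equation}

Now let $x_0$ be a point at which $\partial A$ has a tangent plane, with exterior normal $n$. The functions $(y,z)\mapsto U^a(x_0+d\,y,d\,z)$ take values in $[0,1]$. As $d\to0$, the rescaled set $B$ leaves every compact set, and the rescaled set $A$ tends to $\{y\cdot n<0\}$. The rescaled vacua satisfy a uniform exterior cone condition, so these functions are equicontinuous on compact subsets of $\{z\geq0\}$. Every limit is a bounded harmonic function in $\{z>0\}\setminus\{y\cdot n\leq0,\ z\geq1\}$ with the same boundary values as $u_*(y\cdot n,z)$. The modulus of their difference is bounded and subharmonic in the half-space and vanishes for $z=0$, so it is zero by \eqref{halfball}. After odd reflection across $z=0$ the derivatives converge as well. Thus
\begin{equation}\label{blow}
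\lim_{d\to0}\sigma_d(x_0+d\,y)=\sigma_*(y\cdot n),\qquad\forall y\in\R^m.
\end{equation}

The quantity to be studied is $d^{-1}\int_D(\sigma_d^2-\mathbf 1_A)\,dx$. By \eqref{sigma}, a region at positive distance from $\partial A$ contributes $O(d)$. Using a partition of unity, it suffices to insert a smooth factor $\chi$ supported in a small neighbourhood where, after a rotation, $A=\{x_m<\gamma(x')\}$ with $\gamma$ Lipschitz. Substitute $x_m=\gamma(x')+d\,t$. By \eqref{sigma} the new integrand is bounded by $c/(1+t^2)$, and \eqref{blow} holds at $x_0=(x',\gamma(x'))$ for a.e. $x'$. By dominated convergence and \eqref{twopi}, the limit is
$$\int\chi(x',\gamma(x'))\int_\R\left(\sigma_*(tn_m)^2-\mathbf 1_{\{t<0\}}\right)dt\,dx'=\frac2\pi\int_{\partial A}\chi\,d\mathcal H^{m-1},$$
because $1/n_m=\sqrt{1+|\nabla\gamma|^2}$.
\end{proof}

\subsection{The lateral boundary layer}

Let $F^N_\infty(\delta)$ denote the quantity \eqref{Finf} for the comb with period $1$, cross-section $D=\oi{0,N}^m$, and tip distance $\delta$. A dilation shows that the periodic comb drive satisfies
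\begin{equation}\label{scale}
F_\infty(d)=\varepsilon^{m-2}F^N_\infty(d/\varepsilon).
\end{equation}

\begin{Proposition}\label{PropLat}
There is $c=c(\omega^a,\omega^b)$ such that
$$|F^N_\infty(\delta)-N^m\Phi(\delta)|\leq cN^{m-1}\left(1+\frac1\delta\right),\qquad\forall N\in\mathbb N,\quad\forall\delta>0.$$
\end{Proposition}

\begin{proof}
Regard $\ell_\#$ and $U^a_\#$ as periodic functions restricted to $D=\oi{0,N}^m$. Since $\ell_\#-\ell\in V_{A\cup B}$, identity \eqref{orth} and Green's formula give
$$N^m\CC_\#-\CC=\int_D\nabla\ell_\#\cdot\nabla(\ell_\#-\ell)\,dx=\int_{\partial D}(\ell_\#-\ell)\,\partial_\nu\ell_\#\,ds.$$
The last integral is $O(N^{m-1})$, because $|\ell_\#-\ell|\leq1$ and $\ell_\#$ is smooth near the faces of the cells.

Next let $v=|U^a-U^a_\#|$, extended by $0$ for $z<0$. This function is subharmonic in $D\times\R$, is at most $1$, and vanishes in $B\times\R$. A ball of radius $2\sqrt{m+1}$ contained in $D\times\R$ contains a unit lattice cube, so $v$ vanishes on a fixed proportion of it. By the mean value inequality, the value of $v$ at the centre is at most $\kappa$ times its supremum on the ball, with $\kappa=\kappa(\omega^b)<1$. Iterating gives
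$$v(x,z)\leq c\,e^{-\rho(x)/c},\qquad\rho(x)=\dist(x,\partial D).$$
If $\rho(x)>1$, then \eqref{halfball} yields $|\partial_z(U^a-U^a_\#)(x,0)|\leq c\,e^{-\rho(x)/c}$. Both derivatives lie in $[0,1/\delta]$. Thus the set $\{\rho>1\}$ contributes at most $cN^{m-1}/\delta$ to $|P^a(\delta)-N^mP^a_\#(\delta)|$.

The rest of $D$ consists of at most $2mN^{m-1}$ unit cells. Applying \eqref{sigma} to both $U^a$ and $U^a_\#$ bounds the contribution of each cell by
$$c_m\int_{\oi{0,1}^m}\frac{dx}{(\delta+\dist(x,\partial\omega^a+\mathbb Z^m))^2}\leq\frac c\delta.$$
Here we used that the points of the cell within distance $s$ of $\partial\omega^a+\mathbb Z^m$ have measure at most $cs$. The term $P^b$ is treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{ThPer}}

\begin{proof}
If $d\leq1$, then $h\geq H-2$, and \eqref{Rbound} gives $R(h)\leq L^m(H-2)^{-2}\leq c/d$. Estimate \eqref{unif} now follows from Theorem \ref{ThGen}, \eqref{scale}, and Proposition \ref{PropLat}. The properties of $\Phi$ follow from Propositions \ref{PropMax} and \ref{PropEdge} on the torus.

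Take $d=\varepsilon^\alpha$ and $\delta=\varepsilon^{\alpha-1}$. If $\alpha>1$, then $\delta\to0$ and \eqref{unif} gives $\varepsilon^{2\alpha}F_{\varepsilon,d}=L^m\delta^2\Phi(\delta)+O(\varepsilon^\alpha)$. If $\alpha\leq1$, it gives $\varepsilon^2F_{\varepsilon,d}=L^m\Phi(\delta)+O(\varepsilon)$, where $\delta=1$ for $\alpha=1$ and $\delta\to+\infty$ for $\alpha<1$. This proves \eqref{limit}.
\end{proof}

\section{The plane case\label{SecPlane}}

In this section we prove Theorem \ref{ThPlane}. When $m=1$, the fingers of the stator cut problem \eqref{half} into independent problems. Those with a nonzero solution are posed in {\it pockets}
$$\left(\oi{-s,a+s'}\times\oi{0,+\infty}\right)\setminus\left([0,a]\times[\delta,+\infty\mathclose{[}\right).$$
Let $u$ be the bounded harmonic function in the pocket which equals $1$ on the finger and $0$ on the base and on the right wall. On the left wall impose the homogeneous Dirichlet or Neumann condition. Accordingly, denote $\int_{-s}^{a+s'}|\partial_zu(x,0)|^2dx$ by $p_{\rm D}(s,a,s';\delta)$ or by $p_{\rm N}(s,a,s';\delta)$.

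\subsection{The corner problems}

The conformal maps in the next proof are classical; compare \cite{Cockcroft} for the Dirichlet wall and \cite{Carter} for the Neumann wall.

\begin{Proposition}\label{PropCorner}
Let $\tilde u$ be the bounded harmonic function in $\{x<s,\ z>0\}\setminus\{x\leq0,\ z\geq\delta\}$ which equals $0$ for $z=0$, equals $1$ on the quadrant, and satisfies the homogeneous Dirichlet $(\star={\rm D})$ or Neumann $(\star={\rm N})$ condition for $x=s$. Then
$$\int_{-\infty}^s\left(|\partial_z\tilde u(x,0)|^2-\delta^{-2}\mathbf 1_{\{x<0\}}\right)dx=k_\star(s,\delta).$$
\end{Proposition}

\begin{proof}
Map the upper half-plane onto the domain so that $0$, $1$, and $\infty$ go to the left end, to the corner $(s,0)$, and to the upper end. The Schwarz--Christoffel formula and the widths of the two ends give
$$Z'(\tau)=\frac\delta{\pi\tau}\sqrt{\frac{1+\beta^2\tau}{1-\tau}},\qquad\beta=\frac s\delta.$$
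The base corresponds to $0<\tau<1$. In the Dirichlet case and in the Neumann case, respectively, $\tilde u\circ Z$ equals
$$\frac1\pi\arg\tau\qquad\hbox{and}\qquad\frac1\pi\arg\frac{1-\sqrt{1-\tau}}{1+\sqrt{1-\tau}}.$$
On the base, $\delta^2|\partial_z\tilde u|^2$ is therefore $(1-\tau)/(1+\beta^2\tau)$ and $1/(1+\beta^2\tau)$, respectively. With $j_{\rm D}=1$ and $j_{\rm N}=0$, one finds
$$\int_{-\infty}^s\left(\delta^{-2}-|\partial_z\tilde u|^2\right)dx=\frac{j_\star+\beta^2}{\pi\delta}\int_0^1\frac{d\tau}{\sqrt{(1-\tau)(1+\beta^2\tau)}}=\frac{2(j_\star+\beta^2)}{\pi\delta\beta}\arctan\beta.$$
Subtracting this from $s/\delta^2$ gives \eqref{kk}.
\end{proof}

\begin{Proposition}\label{PropPocket}
Fix $s,a,s'>0$ and $\star\in\{{\rm D},{\rm N}\}$. As $\delta\to0$,
$$p_\star(s,a,s';\delta)=\frac a{\delta^2}+k_\star(s,\delta)+k_{\rm D}(s',\delta)+O\left(\delta^{-2}e^{-\pi a/(2\delta)}\right).$$
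\end{Proposition}

\begin{proof}
In the half-strip $\{x>0,\ 0<z<\delta\}$ set
$$W(x,z)=\frac2\pi\arg\left(1+e^{\pi(-x+iz)/\delta}\right).$$
This bounded harmonic function equals $z/\delta$ for $x=0$ and vanishes on the horizontal sides. Since $\partial_\theta\arg(1+qe^{i\theta})\leq q$ for $0\leq q<1$, one has $0\leq W\leq2e^{-\pi x/\delta}z/\delta$.

Let $\tilde u$ be the corner solution obtained by prolonging the finger indefinitely to the left and keeping the right wall. The maximum principle for bounded harmonic functions gives, for $0<z<\delta$,
\begin{equation}\label{gap}
\begin{aligned}
0&\leq z/\delta-u\leq W(x,z)+W(a-x,z),&&\hbox{if }0<x<a,\\
0&\leq z/\delta-\tilde u\leq W(a-x,z),&&\hbox{if }x<a.
\end{aligned}
\end{equation}
Let $q=e^{-\pi a/(2\delta)}$, and assume $q<1/8$. On the segment $x=a/2$, both $u$ and $\tilde u$ lie between $(1-4q)z/\delta$ and $z/\delta$. By the maximum principle again,
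$$(1-4q)\tilde u\leq u\leq(1-4q)^{-1}\tilde u$$
in the part $x>a/2$ of the pocket. The same inequalities hold for the derivatives $\partial_z$ on the base, and these lie in $[0,1/\delta]$. Hence, by Proposition \ref{PropCorner},
$$\int_{a/2}^{a+s'}|\partial_zu(x,0)|^2dx=\frac a{2\delta^2}+k_{\rm D}(s',\delta)+\int_{-\infty}^{a/2}\left(\delta^{-2}-|\partial_z\tilde u(x,0)|^2\right)dx+O\left(\frac q{\delta^2}\right).$$
By \eqref{gap}, the last integral lies between $0$ and $4q/(\pi\delta)$. The left half of the pocket is treated in the same way. If the left wall carries the Neumann condition, the maximum principle is applied after even reflection in that wall.
\end{proof}

\subsection{Proof of Theorem \ref{ThPlane}}

\begin{proof}
We first compute $F_\infty$, working with period $1$. The function $\ell$ is affine on $N$ channels of width $g_1$ and on $N-1$ channels of width $g_2$, and it is constant on the two end channels. Thus $\CC=N/g_1+(N-1)/g_2$, and likewise $\CC_\#=1/g_1+1/g_2$.

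The problem for $U^a$ splits into $N-1$ pockets with Dirichlet walls, one pocket with a Neumann wall at $x=0$, and a half-strip next to $x=N$ in which $U^a=0$. The problem for $U^b$ splits similarly, with the two ends exchanged. Omitting the argument $\delta$, we obtain $F^N_\infty=N\Phi+\Psi$, where
\begin{align}
\Phi&=\frac1{g_1}+\frac1{g_2}+p_{\rm D}(g_2,a,g_1)+p_{\rm D}(g_2,b,g_1),\label{Phiplane}\\
\Psi&=-\frac1{g_2}+p_{\rm N}(\zeta_1,a,g_1)+p_{\rm N}(1-\zeta_4,b,g_1)\nonumber\\
&\qquad-p_{\rm D}(g_2,a,g_1)-p_{\rm D}(g_2,b,g_1).\label{Psi}
\end{align}
Proposition \ref{PropPocket} now gives \eqref{closed}. Every pocket has width less than $1$, so its first transversal eigenvalue is at least $\pi^2/4$. Formula \eqref{lower}, applied in each pocket, gives $p_\star=O(e^{-\pi\delta})$ as $\delta\to+\infty$.

By \eqref{scale} and Theorem \ref{ThGen}, the left-hand side of \eqref{plane} is at most $R(h)$, with $h=H-2d$. The series \eqref{R} splits over the components of $G$. On an inner channel of width $s$, the eigenfunctions are $\sqrt{2/s}\sin(k\pi x/s)$, $k\geq1$, and the contribution is
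$$\frac2s\left(\sum_{k\ {\rm odd}}\sinh^{-2}\frac{k\pi h}{2s}-\sum_{k\geq2\ {\rm even}}\cosh^{-2}\frac{k\pi h}{2s}\right).$$
On an end channel of width $s$ they are $\sqrt{2/s}\sin(k\pi x/(2s))$ with $k$ odd, where $x$ is measured from the finger, and $1-2\ell=\pm1$. Since $\sinh^{-2}t-\cosh^{-2}t=4\sinh^{-2}2t$, the contribution is $\frac2s\sum_{k\ {\rm odd}}\sinh^{-2}\frac{k\pi h}{2s}$.

In both cases, $\sinh kt\geq k\sinh t$ and $s\leq\varepsilon g$ bound the contribution by
$$s\,\frac{\pi^2}{4s^2}\sinh^{-2}\frac{\pi h}{2s}\leq s\,\frac{\pi^2}{4g^2\varepsilon^2}\sinh^{-2}\frac{\pi h}{2g\varepsilon}.$$
The widths add up to less than $L$, and \eqref{plane} follows.
\end{proof}

\begin{Remark}
The critical constant $\Phi(1)$ can be expressed by complete elliptic integrals. Map the upper half-plane onto a Dirichlet pocket so that $0$ and $\infty$ go to the upper ends of the left and of the right channel. Let $\tau_1<\tau_2<0$ be the preimages of the corners of the finger, let $1=\tau_3<\tau_4$ be those of the corners of the base, and set
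$$Y(\tau)=\left|\frac{(\tau-\tau_1)(\tau-\tau_2)}{(\tau-1)(\tau-\tau_4)}\right|^{1/2}.$$
Then $|Z'|=s'Y/(\pi|\tau|)$ on the real axis and $u\circ Z=\pi^{-1}\arg\tau$. Therefore the terms of \eqref{Phiplane} are given by
$$p_{\rm D}(s,a,s';\delta)=\frac1{\pi s'}\int_1^{\tau_4}\frac{d\tau}{\tau Y(\tau)},$$
where the three parameters are tied to the dimensions of the pocket by
$$s=s'Y(0),\qquad a=\frac{s'}\pi\int_{\tau_1}^{\tau_2}Y\frac{d\tau}{|\tau|},\qquad\delta=\frac{s'}\pi\,{\rm p.v.}\!\int_{\tau_2}^1Y\frac{d\tau}\tau.$$
Moreover, Proposition \ref{PropMax} on the torus, where $\lambda_1>\pi$, gives
$$0<\Phi(1)-g_1^{-1}-g_2^{-1}\leq2\pi^2\sinh^{-2}\pi<0.15.$$
In particular, if $a+b\geq0.15$, the critical constant in \eqref{intro} is strictly smaller than the sum of the two other constants.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Bowman} F. Bowman, Notes on two-dimensional electric field problems, {\it Proc. London Math. Soc.} (2) 39 (1935), 205--215.

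\bibitem{BC} R. Brizzi and J.-P. Chalot, Boundary homogenization and Neumann boundary value problem, {\it Ricerche Mat.} 46 (1997), 341--387.

\bibitem{Carter} F. W. Carter, Air-gap induction, {\it Electrical World and Engineer} 38 (1901), 884--888.

\bibitem{Cockcroft} J. D. Cockcroft, The effect of curved boundaries on the distribution of electrical stress round conductors, {\it J. Inst. Electr. Eng.} 66 (1928), 385--409.

\bibitem{GL} A. Gaudiello and M. Lenczner, A two-dimensional electrostatic model of interdigitated comb drive in longitudinal mode, arXiv:1906.01872 (2019).

\bibitem{Grisvard} P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{Hammer} H. Hammer, Analytical model for comb-capacitance fringe fields, {\it J. Microelectromech. Syst.} 19 (2010), 175--182.

\bibitem{JW} W. A. Johnson and L. K. Warne, Electrophysics of micromechanical comb actuators, {\it J. Microelectromech. Syst.} 4 (1995), 49--59.

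\bibitem{LCC} Y.-S. Liao, S.-W. Chyuan, and J.-T. Chen, An alternatively efficient method (DBEM) for simulating the electrostatic field and levitating force of a MEMS combdrive, {\it J. Micromech. Microeng.} 14 (2004), 1258--1269.

\bibitem{McLean} W. McLean, {\it Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{Melnyk} T. A. Mel'nyk, Homogenization of the Poisson equation in a thick periodic junction, {\it Z. Anal. Anwendungen} 18 (1999), 953--975.

\bibitem{MS} A. Moiola and E. A. Spence, Is the Helmholtz equation really sign-indefinite?, {\it SIAM Rev.} 56 (2014), 274--312.

\bibitem{Necas} J. Ne\v{c}as, {\it Direct Methods in the Theory of Elliptic Equations}, Springer, Heidelberg, 2012.

\bibitem{Tang1} W. C. Tang, T.-C. H. Nguyen, and R. T. Howe, Laterally driven polysilicon resonant microstructures, {\it Sensors and Actuators} 20 (1989), 25--32.

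\bibitem{Tang2} W. C. Tang, T.-C. H. Nguyen, M. W. Judy, and R. T. Howe, Electrostatic-comb drive of lateral polysilicon resonators, {\it Sensors and Actuators A} 21 (1990), 328--331.

\end{thebibliography}

\end{document}
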